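\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\qqq}{\mathfrak q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\sm}{\setminus}
\newcommand{\st}{\colon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rec}{rec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Unbounded Coxeter Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter matroid, unbounded matroid, flag matroid, delta-matroid, generous extension, reflection group}
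\subjclass[2020]{05B35, 52B40, 20F55}

\begin{document}

\begin{abstract}
A Coxeter matroid polytope has its vertices in one orbit of a finite reflection group and its edges parallel to roots. Dropping boundedness gives a class of polyhedra that includes the unbounded matroids of Berggren, Martin and Samper, who proved that every unbounded matroid has a largest extension to a matroid, its \textit{generous extension}. We determine all orbits of irreducible groups of rank at least five for which this theorem holds. They are the orbits of type~$A$ (flag matroids), the orbits of type~$B$ supported on the two end nodes of the diagram (which include $\Delta$-matroids), and the vector orbit of type~$D$. For these orbits we describe the largest extension explicitly. For every other nonzero orbit of such a group we construct an unbounded Coxeter matroid that has no extension at all. In particular, the theorem holds for even $\Delta$-matroids on $n$ elements if and only if $n\leq4$.
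\end{abstract}

\maketitle

\section{Introduction}

A \defterm{Coxeter matroid} is a subset of an orbit of a finite reflection group~$W$ whose convex hull has all of its edges parallel to roots \cite{GS,BGW}. For the symmetric group, an orbit of $0,1$-vectors gives ordinary matroids and a general orbit gives flag matroids. The other classical groups give symplectic and orthogonal matroids, among them $\Delta$-matroids and even $\Delta$-matroids. The conditions on vertices and edges also make sense for an unbounded polyhedron, and we call any polyhedron satisfying them a \defterm{U-polyhedron}, or \defterm{unbounded Coxeter matroid}. An \defterm{extension} of a U-polyhedron~$\ppp$ is a Coxeter matroid that lies in~$\ppp$ and contains the vertices of~$\ppp$. Thus $\ppp$ has an extension exactly when it is the Minkowski sum of a Coxeter matroid polytope and a cone.

Berggren, Martin and Samper \cite{BMS} introduced these objects in the case of ordinary matroids, under the name \defterm{U-matroids}. The vertices of a U-matroid polyhedron need not form a matroid. Nevertheless, the main theorem of \cite{BMS} states that an extension always exists, and that one extension contains all the others. This \defterm{generous extension} consists of all the $0,1$-points of the polyhedron \cite[Thms.~4.12, 4.14]{BMS}.

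In this paper we determine how far that theorem extends. The answer depends only on $W$ and on the \defterm{support}~$J$ of the orbit, that is, the set of fundamental weights occurring in its dominant point. Our results are the following.

\begin{enumerate}
\item Every U-polyhedron has a generous extension, which is in particular its largest extension, in the cases
\begin{equation}\label{list}
W=A_n,\ J\text{ arbitrary};\qquad W=B_n,\ J\subseteq\{1,n\};\qquad W=D_n,\ J=\{1\}
\end{equation}
(Theorem~\ref{thm:generous}). The theorem of \cite{BMS} is the case $W=A_n$, $|J|=1$.

\item For irreducible groups of rank at least five, the list~\eqref{list} is complete, and there is no intermediate behavior. Over every other nonzero orbit, some U-polyhedron has no extension whatsoever (Theorem~\ref{thm:main}).

\item Among irreducible groups of rank at least four, the symmetric groups are the only ones for which every U-polyhedron has an extension. Among those of rank at least three, they are the only ones for which every U-polyhedron has a generous extension (Corollary~\ref{cor:groups}).
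\end{enumerate}
The existence of extensions, and of largest extensions, is left undecided for finitely many pairs $(W,J)$, all of rank three or four.

Polyhedra with edges parallel to roots, but with no condition on their vertices, have been studied by Ardila, Castillo, Eur and Postnikov \cite{ACEP} and by Eur, Sanchez and Supina \cite{ESS}. Iwamasa \cite{Iwamasa} treats the case of vertices in a classical root lattice. The work closest to our positive results concerns intersecting such a polyhedron with a box. In type~$A$ this is the convolution of Edmonds \cite{Edmonds}; see also \cite{Fujishige}. Its type~$B$ counterpart is due to Fujishige and Patkar \cite{FP}, and Eur, Fink, Larson and Spink \cite[\S2.4]{EFLS} show that a lattice polyhedron with type~$B$ edges, bounded or not, meets a unit cube in a $\Delta$-matroid polytope if it meets it at all. So the case $W=B_n$, $J=\{n\}$ of~\eqref{list} is essentially known, and we include a proof only because we need the resulting formula. When $|J|>1$ the convex hull of the orbit is not a box or a slice of one, and the task is to show that several convolutions fit together. In type~$A$ we do this with the standard inequality characterizing quotients; Brandenburg, Loho and Smith \cite{BLS} have related results on lifting quotients of polymatroids to quotients of matroids. To our knowledge, the classification and the non-extendable examples are new.

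Section~\ref{sec:background} fixes notation. In Section~\ref{sec:U} we encode U-polyhedra by maps on chambers and define generous extensions for an arbitrary orbit. Section~\ref{sec:generous} constructs them in the cases~\eqref{list}. Section~\ref{sec:obstructions} gives non-extendable U-polyhedra in ranks four and five, and Section~\ref{sec:classification} deduces the classification from these examples. The remaining cases are discussed in Section~\ref{sec:further}.

\section{Background: Reflection groups and polyhedra}\label{sec:background}

We write $[n]=\{1,\dots,n\}$ and $\ee_A=\sum_{i\in A}\ee_i$ for $A\subseteq[n]$.

\subsection{Reflection groups}
A general reference is \cite{Humphreys}. Let $W$ be a finite reflection group with root system~$\Phi$, and let $s_\alpha$ be the reflection in $\alpha\in\Phi$. Only the directions of the roots will matter, so we do not distinguish $B_n$ from $C_n$. \defterm{Chambers} are closed. Every orbit meets every chamber exactly once, and the stabilizer $W_u$ of a vector~$u$ is generated by the reflections it contains.

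Let $\omega_1,\omega_2,\dots$ be the fundamental weights, scaled in any convenient way, and put $\OO_k=W\omega_k$. A nonzero orbit has the form $\OO=W\lambda$, where $\lambda=\sum_{k\in J}c_k\omega_k$ with all $c_k>0$. We call $J$ the \defterm{support} of~$\OO$. For $k\in J$ there is a surjection $\pi_k:\OO\to\OO_k$ given by $w\lambda\mapsto w\omega_k$, and $v=\sum_kc_k\pi_k(v)$ for all $v\in\OO$.

We use the following coordinates in $\Rr^n$.
\begin{itemize}
\item For $A_{n-1}$, the group is $\Sym_n$, the roots are $\ee_i-\ee_j$, and $\omega_k=\ee_{[k]}$. (The fixed line only translates the orbits.)
\item For $B_n$, the roots are $\pm\ee_i$ and $\pm\ee_i\pm\ee_j$, and $\omega_k=\ee_{[k]}$.
\item For $D_n$, the roots are $\pm\ee_i\pm\ee_j$, and $\omega_k=\ee_{[k]}$ for $k\leq n-2$. The orbits $\OO_{n-1}$ and $\OO_n$ are the two \defterm{half-cubes}, the parity classes of $\{\pm\frac12\}^n$. They are exchanged by a symmetry of~$\Phi$.
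\end{itemize}

\subsection{Polyhedra}
All our polyhedra have at least one vertex, and an \defterm{edge} is a one-dimensional face, bounded or not. If $\ppp$ has vertex set $V(\ppp)$ and recession cone $\rec(\ppp)$, then $\ppp=\conv V(\ppp)+\rec(\ppp)$. The vertices and bounded edges form a connected graph. Let $C(\ppp)$ be the cone of vectors $\xi$ for which $\ip{\xi}{\cdot}$ is bounded above on~$\ppp$. Then $\rec(\ppp)=C(\ppp)^\circ$, where $C^\circ=\{x\st\ip{\xi}{x}\leq0\ \ \forall\xi\in C\}$. The \defterm{normal cone} of a vertex consists of those $\xi$ that are maximized there.

To show that vertices $u,v$ do not span an edge of~$\ppp$, it suffices to write some point of $[u,v]$ in one of two ways: as a point of~$\ppp$ plus a nonzero vector of $\rec(\ppp)$, or as a convex combination, with positive coefficients, of points of~$\ppp$ not all on the line through $u$ and~$v$.

An orbit $\OO$ lies on a sphere. Hence every $X\subseteq\OO$ is the vertex set of $\conv X$, and $\OO\cap\conv X=X$.

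\section{Unbounded Coxeter matroids}\label{sec:U}

\begin{defn}
A \defterm{U-polyhedron} over $\OO$ is a polyhedron whose vertices lie in $\OO$ and whose edges are parallel to roots. A nonempty set $M\subseteq\OO$ is a \defterm{Coxeter matroid} if $\conv M$ is a U-polyhedron. It is an \defterm{extension} of the U-polyhedron $\ppp$ if $V(\ppp)\subseteq M\subseteq\ppp$. More generally, following \cite{BMS}, a U-polyhedron $\ppp'$ over $\OO$ is a \defterm{sheared polyhedron} of $\ppp$ if $V(\ppp)\subseteq V(\ppp')$ and $\ppp'\subseteq\ppp$.
\end{defn}

For the orbit $\OO_k$ of $\Sym_n$, these are the U-matroid polyhedra of rank~$k$, and our extensions are their matroid extensions \cite[Thm.~4.4]{BMS}. In general, the lattice and the rank function of a U-matroid are replaced by the following data.

\begin{defn}
A \defterm{region} is a convex cone $C$ that is a nonempty union of chambers. A \defterm{greedy map} on $C$ assigns to each chamber $\Gamma\subseteq C$ a point $\mu(\Gamma)\in\OO$, subject to one condition. If $\Gamma$ and $\Gamma'=s_\alpha\Gamma$ are adjacent chambers in $C$, and the root $\alpha$ is nonnegative on~$\Gamma$, then
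\begin{equation}\label{wall}
\mu(\Gamma)-\mu(\Gamma')\in\Rr_{\geq0}\,\alpha.
\end{equation}
\end{defn}

Since the points of $\OO$ have equal length, \eqref{wall} says that either $\mu(\Gamma')=\mu(\Gamma)$, or else $\mu(\Gamma')=s_\alpha\mu(\Gamma)$ and $\ip{\mu(\Gamma)}{\alpha}\geq0$. A region is an intersection of half-spaces normal to roots, so $C^\circ$ is generated by roots. The next statement is a version of the usual wall-crossing criterion for convexity; compare \cite{ACEP} and the matroid maps of \cite{BGW}.

\begin{prop}\label{prop:greedy}
U-polyhedra over $\OO$ correspond bijectively to greedy maps with values in~$\OO$. The map $\mu_\ppp$ corresponding to $\ppp$ is defined on $C(\ppp)$, and sends $\Gamma$ to the vertex whose normal cone contains~$\Gamma$. Moreover, $\ppp'$ is a sheared polyhedron of $\ppp$ if and only if $\mu_{\ppp'}$ extends $\mu_\ppp$.
\end{prop}

\begin{proof}
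The facets of the normal cone of a vertex are normal to the edges at that vertex. So the edges of a polyhedron are parallel to roots if and only if the normal cones of its vertices are unions of chambers. In that case $\mu_\ppp$ is well defined. It satisfies~\eqref{wall} because $\mu_\ppp(\Gamma)-\mu_\ppp(\Gamma')$ is nonnegative on $\Gamma$ and nonpositive on~$\Gamma'$.

Conversely, let $\mu$ be a greedy map on $C$, and put $\ppp=\conv(\operatorname{im}\mu)+C^\circ$. Let $\Gamma,\Gamma'$ be any two chambers in~$C$. A generic segment from a point of $\Gamma'$ to a point $\xi\in\Gamma$ stays in~$C$ and crosses walls one at a time. Each crossing adds to $\mu$ a nonnegative multiple of a root that is positive on~$\xi$. Hence $\ip{\xi}{\mu(\Gamma)}\geq\ip{\xi}{\mu(\Gamma')}$, so $\mu(\Gamma)$ is a vertex of $\ppp$ whose normal cone contains~$\Gamma$. Thus $\ppp$ is a U-polyhedron with $\mu_\ppp=\mu$.

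If $\ppp'$ is a sheared polyhedron of $\ppp$, then each $\xi\in\Gamma\subseteq C(\ppp)$ is maximized over $\ppp'$ at $\mu_\ppp(\Gamma)$, so $\mu_{\ppp'}$ extends~$\mu_\ppp$. If $\mu_{\ppp'}$ extends $\mu_\ppp$, then $V(\ppp)\subseteq V(\ppp')$, and $\ppp'$ satisfies every linear inequality valid on~$\ppp$.
\end{proof}

If $W$ is reducible, then regions and greedy maps split as products over its components. So nothing is lost by classifying only irreducible groups. We next compare different orbits of one group.

\begin{prop}\label{prop:orbits}
Let $\OO=W\lambda$ and $\OO'=W\lambda'$, where $\lambda,\lambda'$ are dominant with supports $J\subseteq J'$, and define $\pi:\OO'\to\OO$ by $w\lambda'\mapsto w\lambda$. The greedy maps on a region $C$ with values in $\OO$ are exactly the maps $\pi\circ\mu'$, where $\mu'$ is a greedy map on $C$ with values in~$\OO'$.
\end{prop}

\begin{proof}
The points $v$ and $\pi(v)$ lie in a common chamber, and $W_v\subseteq W_{\pi(v)}$. Therefore $\ip{v}{\alpha}\geq0$ implies $\ip{\pi(v)}{\alpha}\geq0$ for every root~$\alpha$. Equivalently, $\ip{\pi(v)}{\alpha}>0$ implies $\ip{v}{\alpha}>0$. The first form shows that $\pi\circ\mu'$ is greedy whenever $\mu'$ is.

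Now let $\mu$ be greedy with values in $\OO$. The fiber of $\pi$ over $u=\mu(\Gamma)$ is an orbit of the reflection group $W_u$. Define $\mu'(\Gamma)$ to be its unique point in the $W_u$-chamber containing~$\Gamma$. Let $\Gamma,\Gamma',\alpha$ be as in~\eqref{wall}. If $\mu(\Gamma')=s_\alpha u$, then $\mu'(\Gamma')=s_\alpha\mu'(\Gamma)$ by equivariance. Also $\ip{\mu'(\Gamma)}{\alpha}\geq0$: this follows from the first paragraph when $\ip{u}{\alpha}>0$, and from $s_\alpha\in W_u$ when $\ip{u}{\alpha}=0$. The only other possibility is $\mu(\Gamma')=u\neq s_\alpha u$. Then $\Gamma$ and $\Gamma'$ lie in the same $W_u$-chamber, so $\mu'(\Gamma')=\mu'(\Gamma)$.
\end{proof}

For $k\in J$, the $k$th \defterm{constituent} of $\ppp$ is the U-polyhedron $\ppp_k$ over $\OO_k$ with greedy map $\pi_k\circ\mu_\ppp$. It has the same recession cone as~$\ppp$, and maximizing linear functionals shows that $\ppp=\sum_kc_k\ppp_k$. Throughout, we write
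\[M_k=\ppp_k\cap\OO_k.\]
If $\ppp'$ is a sheared polyhedron of $\ppp$, then $\ppp'_k$ is one of $\ppp_k$ by Proposition~\ref{prop:greedy}. In particular, $\pi_k(M)\subseteq M_k$ for every extension $M$ of~$\ppp$.

\begin{defn}
An extension $M$ of $\ppp$ is \defterm{generous} if $\pi_k(M)=M_k$ for all $k\in J$.
\end{defn}

When $|J|=1$ this means that $M=\ppp\cap\OO$, in agreement with \cite[Thm.~4.14]{BMS}.

\begin{prop}\label{prop:generous}
Let $\ppp$ be a U-polyhedron over $\OO$.
\begin{enumerate}
\item Suppose that each $M_k$ is a Coxeter matroid, with greedy map $\hat\mu_k$, and that for each chamber $\Gamma$ there is a point $\hat\mu(\Gamma)\in\OO$ with $\pi_k(\hat\mu(\Gamma))=\hat\mu_k(\Gamma)$ for all $k\in J$. Then $\ppp$ has a generous extension.
\item If $M$ is a generous extension, then
\begin{equation}\label{hatM}
M=\{v\in\OO\st\pi_k(v)\in\ppp_k\ \ \forall k\in J\},
\end{equation}
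and $M$ contains every extension of~$\ppp$. More generally, for each region $C\supseteq C(\ppp)$, the largest sheared polyhedron $\ppp'$ of $\ppp$ with $C(\ppp')=C$ is $\conv M+C^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $\hat\mu=\sum_kc_k\hat\mu_k$ satisfies~\eqref{wall} because each summand does. Each $M_k$ is an extension of $\ppp_k$, so $\hat\mu$ extends~$\mu_\ppp$. The image of $\hat\mu$ is therefore a generous extension.

(2) Every point $v$ of the right side of~\eqref{hatM} lies in $\sum_kc_k\conv M_k=\conv M$, hence in~$M$. The reverse inclusion is clear. By~\eqref{hatM}, the vertices of any sheared polyhedron $\ppp'$ lie in~$M$, so $\ppp'\subseteq\conv M+C(\ppp')^\circ$. Finally, $\conv M+C^\circ$ is itself a sheared polyhedron of~$\ppp$, since it corresponds to the restriction of $\mu_{\conv M}$ to~$C$.
\end{proof}

\section{Generous extensions}\label{sec:generous}

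\begin{thm}\label{thm:generous}
If $(W,J)$ appears in~\eqref{list}, then every U-polyhedron over an orbit of $W$ with support~$J$ has a generous extension.
\end{thm}

We treat the three families in turn, checking the hypotheses of Proposition~\ref{prop:generous}(1). Fix a U-polyhedron~$\ppp$, and write $C=C(\ppp)$ and $\mu=\mu_\ppp$.

\subsection{Flag matroids}
Let $W=\Sym_n$. A point of $\OO$ is a flag $(F_k)_{k\in J}$ of subsets of $[n]$ with $|F_k|=k$. Put $\D=\{A\subseteq[n]\st\ee_A\in C\}$, and for $A\in\D$ let $\rho_k(A)$ be the maximum of $\ip{\ee_A}{\cdot}$ on~$\ppp_k$. Then $\ppp_k$ is defined by $\sum_ix_i=k$ and the inequalities $\ip{\ee_A}{x}\leq\rho_k(A)$ for $A\in\D$.

\begin{proof}[Proof of Theorem~\ref{thm:generous} in type $A$]
Let $A,B\in\D$, and choose a chamber $\Gamma\subseteq C$ containing $\ee_A+\ee_B$. This chamber contains $\ee_{A\cup B}$ and $\ee_{A\cap B}$, so both sets belong to~$\D$. If $\mu(\Gamma)$ is the flag $(F_k)$, then for $k\leq l$ in $J$ we have
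\begin{equation}\label{quotient}
\begin{aligned}
\rho_k(A\cup B)+\rho_l(A\cap B)&=|F_k\cap(A\cup B)|+|F_l\cap A\cap B|\\
&\leq|F_k\cap A|+|F_l\cap B|\leq\rho_k(A)+\rho_l(B).
\end{aligned}
\end{equation}
For $S\subseteq[n]$, define
\begin{equation}\label{formula}
\hat\rho_k(S)=\min_{A\in\D}\big(\rho_k(A)+|S\sm A|\big).
\end{equation}
Counting one element at a time gives $|(S\cup T)\sm(A\cup B)|+|(S\cap T)\sm(A\cap B)|\leq|S\sm A|+|T\sm B|$. Adding this to~\eqref{quotient} and minimizing over $A$ and $B$ yields
\begin{equation}\label{hatquotient}
\hat\rho_k(S\cup T)+\hat\rho_l(S\cap T)\leq\hat\rho_k(S)+\hat\rho_l(T)\qquad(k\leq l).
\end{equation}

The case $k=l$ says that $\hat\rho_k$ is submodular. It vanishes on $\emptyset$ and increases by $0$ or~$1$ when an element is added, so it is a matroid rank function. Every $x\in\ppp_k\cap[0,1]^n$ satisfies $\ip{\ee_S}{x}\leq\hat\rho_k(S)$ for all~$S$, while $\hat\rho_k\leq\rho_k$ on~$\D$. Hence this matroid has rank~$k$, and its bases are the points of~$M_k$.

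Taking $T=S\cup\{i\}$ in~\eqref{hatquotient} shows that $\hat\rho_l$ increases from $S$ to $T$ whenever $\hat\rho_k$ does. The basis $\hat\mu_k(\Gamma)$ consists of the elements at which $\hat\rho_k$ increases along the maximal chain of subsets corresponding to~$\Gamma$. Therefore these bases form a flag, as required.
\end{proof}

\begin{remark}
Formula~\eqref{formula} is Edmonds' convolution. It gives the rank function asked for in \cite[Problem~4.17]{BMS}.
\end{remark}

\subsection{$\Delta$-matroids and their rank-one quotients}
Let $W=B_n$ and $E=\{\pm\ee_1,\dots,\pm\ee_n\}=\OO_1$. A \defterm{signed set} is a subset $S\subseteq E$ with no antipodal pair. In this subsection $\ee_S$ denotes the sum of its elements, and $S\sqcup T$ denotes $S\cup T$ with all antipodal pairs deleted. Thus
\[\ee_{S\cap T}+\ee_{S\sqcup T}=\ee_S+\ee_T,\]
and the two terms on the left are obtained by rounding the coordinates of $\frac12(\ee_S+\ee_T)$ toward and away from zero. A chamber containing $\ee_S+\ee_T$ contains both terms.

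The chambers correspond to the ordered signed sets $(x_1,\dots,x_n)$. Such a chamber is spanned by the vectors $\ee_{S_i}$, where $S_i=\{x_1,\dots,x_i\}$. We have $\OO_n=\{\ee_B\st|B|=n\}$, and for $J=\{1,n\}$ a point of $\OO$ is a pair $(t,B)$ with $|B|=n$ and $t\in B$.

Let $\D$ be the family of signed sets $A$ with $\ee_A\in C$. It is closed under $\cap$ and~$\sqcup$, and the vectors $\ee_A$ for $A\in\D$ generate~$C$.

\begin{proof}[Proof of Theorem~\ref{thm:generous} in type $B$]
The difference of any two points of $E$ is parallel to a root. So if $1\in J$, then $M_1$ is a Coxeter matroid. This settles $J=\{1\}$, and we assume from now on that $n\in J$.

For $A\in\D$, let $\rho(A)$ be the maximum of $|A\cap B|$ over the vertices $\ee_B$ of~$\ppp_n$. The maximum of $\ip{\ee_A}{\cdot}$ on $\ppp_n$ is then $h(A)=2\rho(A)-|A|$. Evaluating at the vertex for a chamber of $C$ containing $\ee_A+\ee_{A'}$ gives $h(A\cap A')+h(A\sqcup A')\leq h(A)+h(A')$. For every signed set $S$, define
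\begin{equation}\label{formulaB}
\hat\rho(S)=\min_{A\in\D}\big(\rho(A)+|S\sm A|\big),\qquad
\hat h(S)=2\hat\rho(S)-|S|=\min_{A\in\D}\big(h(A)+\|\ee_S-\ee_A\|_1\big).
\end{equation}
Both kinds of rounding are nondecreasing functions, so
\[\|\ee_{S\cap T}-\ee_{A\cap A'}\|_1+\|\ee_{S\sqcup T}-\ee_{A\sqcup A'}\|_1=\|\ee_S+\ee_T-\ee_A-\ee_{A'}\|_1\leq\|\ee_S-\ee_A\|_1+\|\ee_T-\ee_{A'}\|_1.\]
It follows that
\begin{equation}\label{bisub}
\hat h(S\cap T)+\hat h(S\sqcup T)\leq\hat h(S)+\hat h(T).
\end{equation}

Let $\Gamma$ be the chamber of $(x_1,\dots,x_n)$. Each difference $\hat\rho(S_i)-\hat\rho(S_{i-1})$ is $1$ or~$0$. Let $B(\Gamma)$ contain $x_i$ in the first case and $-x_i$ in the second, so that $\ip{\ee_{B(\Gamma)}}{\ee_{S_i}}=\hat h(S_i)$ for all~$i$. The chain of an adjacent chamber $\Gamma'$ differs in a single term $S'_i$, and $S_i\cap S_i'$ and $S_i\sqcup S_i'$ belong to both chains. So $\ee_{B(\Gamma)}-\ee_{B(\Gamma')}$ is normal to the common wall, and by~\eqref{bisub} it is nonnegative on $\ee_{S_i}$. Thus $\Gamma\mapsto\ee_{B(\Gamma)}$ is a greedy map. Its polytope is defined by the inequalities $\ip{\ee_S}{x}\leq\hat h(S)$. These hold on $\ppp_n\cap[-1,1]^n$, and they imply the inequalities defining $\ppp_n$ because $\hat h\leq h$ on~$\D$. Hence the vertex set of this polytope is~$M_n$, and $M_n$ is a Coxeter matroid.

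It remains to show, for $J=\{1,n\}$, that $\hat\mu_1(\Gamma)\in B(\Gamma)$. The point $\hat\mu_1(\Gamma)$ is the first member of $M_1$ in the list $x_1,\dots,x_n,-x_n,\dots,-x_1$.
\medskip

\noindent\textbf{Case 1: $\hat\mu_1(\Gamma)=x_i$.}
We must show that $\hat\rho(S_{i-1})<\hat\rho(S_i)$. Let $A$ attain the minimum in~\eqref{formulaB} for~$S_i$. If $x_i\notin A$, then the same $A$ proves the inequality, so suppose that $x_i\in A$.

For $s\in S_{i-1}\cap A$, let $A_s\subseteq A$ be the smallest member of $\D$ containing~$s$. We claim that $A_s\cap M_1=\emptyset$. Let $t\in A_s$ and $T\in\D$. If $s\in T$, then $t\in T$. If $-t\in T$, then $T\sqcup A_s$ omits~$t$, hence omits~$s$, so $-s\in T$. Thus $\ip{\ee_T}{s-t}\leq0$ for all $T\in\D$, which means that $s-t\in\rec(\ppp_1)$. Since $s\notin\ppp_1$, it follows that $t\notin\ppp_1$, proving the claim.

The union $Z$ of the sets $A_s$ belongs to $\D$, is disjoint from $M_1$, and satisfies $S_{i-1}\cap A\subseteq Z\subseteq A$. Let $(t,B)$ be the value of $\mu$ on a chamber of $C$ containing $\ee_Z$ and~$\ee_A$. Then $\ip{\ee_A}{t}\geq\ip{\ee_A}{x_i}=1$, so $t\in A$. Also $t\in B$ and $t\notin Z$. Therefore $\rho(Z)=|Z\cap B|<|A\cap B|=\rho(A)$, and
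\[\hat\rho(S_{i-1})\leq\rho(Z)+|S_{i-1}\sm Z|<\rho(A)+|S_i\sm A|=\hat\rho(S_i).\]

\noindent\textbf{Case 2: $\hat\mu_1(\Gamma)=-x_i$.}
We must show that $\hat\rho(S_i)\leq\hat\rho(S_{i-1})$. The set $Y=-M_1$ satisfies $x_i\in Y\subseteq S_i$. We claim that $Y\in\D$. Otherwise $\ip{\ee_Y}{\alpha}>0$ for some root $\alpha\in\rec(\ppp_1)$, so $\ip{t}{\alpha}<0$ for some $t\in M_1$. Then $s_\alpha t\in t+\Rr_{>0}\alpha$ also lies in~$M_1$. This is impossible, since $\ip{\ee_Y}{\cdot}$ is constant on~$M_1$.

Let $A$ attain the minimum in~\eqref{formulaB} for $S_{i-1}$. The set $A\cap(A\sqcup Y)=A\sm M_1$ also attains it, so we may assume that $A\cap M_1=\emptyset$. Then $A'=A\cup Y$ belongs to~$\D$. If $x_i\in A$, then $A$ itself proves the inequality, so suppose that $x_i\notin A$. Let $(t,B)$ be the value of $\mu$ on a chamber of $C$ containing $\ee_A$ and~$\ee_{A'}$. Then $\ip{\ee_A}{t}\geq\ip{\ee_A}{-x_i}=0$, so $-t\in Y\sm A$. Since $-t\notin B$, we have $\rho(A')=|A'\cap B|\leq\rho(A)+|Y\sm A|-1$. Therefore
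\[\hat\rho(S_i)\leq\rho(A')+|S_i\sm A'|\leq\rho(A)+|S_i\sm A|-1=\hat\rho(S_{i-1}).\qedhere\]
\end{proof}

\subsection{Orthogonal matroids of rank one}

\begin{proof}[Proof of Theorem~\ref{thm:generous} in type $D$]
We may take $\OO=\{\pm\ee_1,\dots,\pm\ee_n\}$, and we must show that $M=\ppp\cap\OO$ is a Coxeter matroid. Any two distinct points of $\OO$ that are not antipodal differ by a root, and all antipodal pairs have the same midpoint. So it suffices to rule out that $M$ contains exactly one antipodal pair, say $\pm\ee_1$.

Suppose that it does. Put $N=M\sm\{\pm\ee_1\}$ and $\eta=-\sum_{t\in N}t$. Then $\ip{\eta}{\cdot}$ equals $-1$ on $N$ and $0$ on~$\pm\ee_1$. If a root $\alpha\in\rec(\ppp)$ had $\ip{\eta}{\alpha}>0$, then $\ip{t}{\alpha}=-1$ for some $t\in N$. The point $t+\alpha$ would lie in $M\sm N$, so $t+\alpha=\pm\ee_1$, and then $-t=\mp\ee_1+\alpha$ would lie in~$M$, giving a second antipodal pair. Hence $\eta\in C$.

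The face $\qqq$ of $\ppp$ on which $\eta$ is maximized meets $\OO$ exactly in $\{\pm\ee_1\}$. Its recession cone is generated by roots. These roots are orthogonal to~$\ee_1$, since otherwise adding one to $\ee_1$ or $-\ee_1$ would give a third point of $\qqq\cap\OO$. So both $\ee_1$ and $-\ee_1$ are vertices of~$\qqq$. As they are its only vertices, they span an edge. But $\ee_1$ is not parallel to a root, a contradiction.
\end{proof}

\section{U-polyhedra with no extension}\label{sec:obstructions}

Call an orbit \defterm{obstructed} if some U-polyhedron over it has no extension. In each example below, the convex hull of the vertices has an edge in a forbidden direction, which is hidden by the recession cone. An extension would have to hide this edge using further points of the orbit, and we show that it cannot.

We will often use the following fact: if $M$ is a Coxeter matroid and $G$ is a face of $\conv\OO$ meeting~$M$, then $M\cap G$ is a Coxeter matroid, being the vertex set of a face of $\conv M$.

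\subsection{Examples with one ray}

\begin{prop}\label{prop:rank2}
The orbit $\OO_2=\{\pm\ee_i\pm\ee_j\}$ is obstructed for $B_4$ and for $D_5$.
\end{prop}

\begin{proof}
Let $A=\{\ee_1,\ee_2,\ee_3,-\ee_3\}$ and $b=\ee_2+\ee_3$. Define
\begin{align*}
Z&=\{\pm\ee_4\}, & X&=(A+Z)\cup\{b\} &&\text{for }B_4,\\
Z&=\{\pm\ee_4,\pm\ee_5\}, & X&=(A+Z)\cup\{b\}\cup\{\pm\ee_4\pm\ee_5\} &&\text{for }D_5,
\end{align*}
and let $\ppp=\conv X+\Rr_{\geq0}(\ee_1+\ee_2)$. The equations $x_1=0$ and $x_2=0$ define two bounded faces of~$\ppp$, which together contain~$X$. Hence $V(\ppp)=X$, and
\begin{equation}\label{missing}
\ee_1+\ee_3,\quad\ee_1-\ee_3,\quad\ee_2-\ee_3\quad\text{do not lie in }\ppp.
\end{equation}
On the other hand, $0$ and $\ee_1+\ee_2$ do lie in~$\ppp$.

For distinct $a,a'\in A$ and distinct $y,z\in Z$, the following identities show that the pairs on their left sides do not span edges:
\begin{align*}
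(a+z)+(a'+y)&=(a+y)+(a'+z),\\
b+(-\ee_3+z)&=(\ee_2+z)+0,\\
b+(\ee_1+z)&=(\ee_3+z)+(\ee_1+\ee_2).
\end{align*}
For $B_4$, every other pair in $X$ differs by a multiple of a root. For $D_5$, the same is true after we also discard the pairs occurring in the following identities, where $z,z'\in Z$ are orthogonal:
\begin{align*}
(a+z)+(a-z)&=(a+z')+(a-z'), & (a+z)+(z'-z)&=(a+z')+0,\\
(z+\ee_3)+(z-\ee_3)&=(z+z')+(z-z'), & b+(z+z')&=(\ee_2+z)+(\ee_3+z').
\end{align*}
So $\ppp$ is a U-polyhedron.

Suppose that $M$ is an extension. For each choice of sign, the six sums of two of $\ee_1,\ee_2,\pm\ee_3,\ee_4$ are the vertices of an octahedral face $G_\pm$ of $\conv\OO$. The three diagonals of $G_\pm$ are not parallel to roots. If $M$ contained both ends of exactly one of them, then $M\cap G_\pm$ would be affinely independent and that diagonal would be an edge, which is impossible.

In $G_+$, the set $M$ contains the diagonal $\{b,\ee_1+\ee_4\}$ and omits $\ee_1+\ee_3$. So it contains the third diagonal, and $\ee_1+\ee_2\in M$. In $G_-$ it then contains the diagonal $\{\ee_1+\ee_2,\,-\ee_3+\ee_4\}$, and by~\eqref{missing} it contains neither of the others. This is a contradiction.
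\end{proof}

\begin{prop}\label{prop:B43}
The orbit of $(1,1,1,0)$ is obstructed for $B_4$.
\end{prop}

\begin{proof}
Write $c=(1,1,1,0)$. Let $X$ consist of the seven points
\[u=-c,\qquad w_i=c-2\ee_i,\qquad v_i=c-\ee_i+\ee_4\qquad(i=1,2,3),\]
and let $\ppp=\conv X+\Rr_{\geq0}\ee_4$. Deleting the last coordinate sends $u$ and the $w_i$ to vertices of the cube $[-1,1]^3$. It sends $v_i$ to an edge of the cube on which the only other image is that of~$w_i$. So the seven images are in convex position, and $V(\ppp)=X$.

The pairs whose difference is not parallel to a root are $\{w_i,v_j\}$ for $i\neq j$, and $\{u,v_i\}$. They do not span edges, because
\[w_i+2v_j=w_j+2v_i,\qquad u+4v_i=w_1+w_2+w_3+2w_i+4\ee_4.\]
So $\ppp$ is a U-polyhedron.

If $M$ is an extension, then $u$ does not maximize $x_4$ on $\conv M$, so $x_4$ increases along some edge at~$u$. The other end of this edge is a reflection of~$u$, hence equals $u+\ee_i+\ee_4$ for some $i\leq3$. But this point violates the inequality $\ip{w_i}{x}\geq-1$, which holds on~$\ppp$.
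\end{proof}

\subsection{Examples on a facet}
A cone spanned by two roots can meet a hyperplane in a direction that is not a root. Our remaining examples come from this observation.

\begin{prop}\label{prop:facet}
Let $G$ be a facet of $\conv\OO$, parallel to the linear hyperplane~$L$. Let $\alpha,\beta$ be roots strictly on opposite sides of~$L$, and let $\kappa\in L$ be a nonzero positive combination of them that is not parallel to a root. Let $\varphi$ be the projection along~$\kappa$. Suppose that $X\subseteq\OO\cap G$ is nonempty and has the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ maps $X$ bijectively to the vertex set of $Q=\conv\varphi(X)$, and $Q\cap\varphi(\OO\cap G)=\varphi(X)$;
\item every bounded edge of $\qqq=\conv X+\Rr_{\geq0}\kappa$ is parallel to a root;
\item $X$ is not a Coxeter matroid.
\end{enumerate}
Then $\ppp=\conv X+\Rr_{\geq0}\alpha+\Rr_{\geq0}\beta$ is a U-polyhedron with no extension.
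\end{prop}

\begin{proof}
The affine span of $G$ meets $\ppp$ in~$\qqq$. If $x\in X$ were not a vertex of $\ppp$, then it would lie in $\conv(X\sm\{x\})+\rec(\ppp)$, hence in $\conv(X\sm\{x\})+\Rr_{\geq0}\kappa$, contrary to~(i). So $V(\ppp)=X$. The bounded edges of $\ppp$ are edges of~$\qqq$, and its unbounded edges are parallel to $\alpha$ or~$\beta$. By~(ii), $\ppp$ is a U-polyhedron.

If $M$ is an extension, then $N=M\cap G$ is a Coxeter matroid with $X\subseteq N\subseteq\qqq$. By~(i), $\varphi(N)$ is the vertex set of~$Q$. The fiber of $\conv N$ over a vertex of $Q$ is a face contained in a line parallel to~$\kappa$, so it is a single point. Thus $N=X$, contrary to~(iii).
\end{proof}

\begin{example}\label{ex:D5}
\emph{The half-cubes of $D_5$ are obstructed.} Translate the orbit so that it consists of the vectors $\ee_S$ with $S\subseteq[5]$ of even size. Let $G$ be the facet $x_5=0$, let $\alpha,\beta=\ee_1\pm\ee_5$ and $\kappa=\ee_1$, and take
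\[X=\{0,\ \ee_{23},\ \ee_{24},\ \ee_{34},\ \ee_{1234}\}.\]
The map $\varphi$ sends $\OO\cap G$ bijectively to the vertices of a cube, which gives~(i). The only pair in $X$ not differing by a root is $\{0,\ee_{1234}\}$. So (ii) follows from
\[\tfrac23\ee_{1234}=\tfrac13(\ee_{23}+\ee_{24}+\ee_{34})+\tfrac23\kappa,\]
and (iii) holds because $X$ is affinely independent.
\end{example}

\begin{example}\label{ex:D4}
\emph{The orbit of $(1,1,1,0)$ is obstructed for $D_4$.} Let $G$ be the facet $x_4=1$, and let $\alpha,\beta=\ee_1\pm\ee_4$ and $\kappa=\ee_1$. Suppressing the last coordinate, $\OO\cap G$ is the set of vectors $\pm\ee_i\pm\ee_j$ in~$\Rr^3$. Take
\[X=\{(-1,\pm1,0),\ (-1,0,\pm1),\ (0,1,1)\},\]
the vertex set of a square pyramid. Then $Q$ is the pentagon with vertices $(\pm1,0)$, $(0,\pm1)$, $(1,1)$. It omits the other three points $(\pm1,\pm1)$, which gives~(i). Exactly two edges of the pyramid are not parallel to roots, namely those from $(0,1,1)$ to $(-1,-1,0)$ and to $(-1,0,-1)$. This gives~(iii). Their midpoints are obtained by adding $\frac12\kappa$ to the points $(-1,0,\frac12)$ and $(-1,\frac12,0)$ of the base, which gives~(ii).
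\end{example}

The next two examples are needed only for Corollary~\ref{cor:groups}.

\begin{example}\label{ex:F4}
\emph{The group $F_4$ has an obstructed orbit.} The roots are those of $B_4$ together with $\frac12(\pm1,\pm1,\pm1,\pm1)$, and the $96$ signed permutations of $(2,1,1,0)$ form an orbit~$\OO$. Let $G$ be the facet $x_4=2$, and let
\[\alpha=\tfrac12(1,-1,-1,1),\qquad\beta=(0,-1,0,-1),\qquad\kappa=2\alpha+\beta=(1,-2,-1,0).\]
Suppressing the last coordinate, $\OO\cap G$ is again the set of vectors $\pm\ee_i\pm\ee_j$ in $\Rr^3$. Let $X$ consist of
\[u=(1,1,0),\qquad v=(-1,0,1),\qquad w=(0,1,1),\qquad w'=(-1,1,0).\]
We may take $\varphi(x)=(x_1+x_3,\,2x_1+x_2)$. Then
\[Q=\{(a,b)\st a\leq1,\ \ b\leq2a+1,\ \ b\geq3a-2,\ \ b\geq-a-2\},\]
with vertices $(1,3)$, $(0,-2)$, $(1,1)$, $(-1,-1)$. The other points of $\varphi(\OO\cap G)$ are $(-1,-3)$, $(0,2)$, $\pm(2,2)$ and $\pm(1,-1)$, all outside~$Q$. This gives~(i). The only pair in $X$ whose difference is not parallel to a root is $\{u,v\}$. So (ii) follows from $2u+2v=3w+w'+\kappa$, and (iii) from the affine independence of~$X$.
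\end{example}

\begin{example}\label{ex:H4}
\emph{The group $H_4$ has an obstructed orbit.} Let $\tau=(1+\sqrt5)/2$. The roots are the vectors $\pm2\ee_i$ and $(\pm1,\pm1,\pm1,\pm1)$ and the even permutations of $(\pm\tau,\pm1,\pm\tau^{-1},0)$. Put $p=\ee_3+\ee_4$, $q=\ee_3-\ee_4$ and $r=\ee_1+\ee_2$. The roots in the hyperplane $L=\{x_1=x_2\}$ are $\pm p\pm q$, $\pm p\pm r$ and $\pm q\pm r$.

Let $\OO$ be the orbit of $c+r$, where $c$ is a large positive multiple of $\ee_1-\ee_2$. The points of $\OO$ maximizing $\ip{c}{\cdot}$ form the $W_c$-orbit of $c+r$, so they span the octahedral facet $G$ with vertices $c+\{\pm p,\pm q,\pm r\}$. Take
\[\alpha=(1,\tau^{-1},\tau,0),\qquad\beta=2\ee_2,\qquad\kappa=(1,1,\tau,0)=r+\tfrac\tau2(p+q),\qquad X=c+\{r,-r,-p,-q\}.\]
With $c$ as origin, let $\varphi$ send $p,q,r$ to $(1,0)$, $(0,1)$, $-\frac\tau2(1,1)$. Then $Q$ is the quadrilateral with vertices $\pm\frac\tau2(1,1)$, $(-1,0)$, $(0,-1)$. It omits $(1,0)$ and $(0,1)$, which gives~(i). The only pair in $X$ not differing by a root is $c\pm r$. So (ii) follows from $\tau^{-1}r=-\frac12(p+q)+\tau^{-1}\kappa$, and (iii) from the affine independence of~$X$.
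\end{example}

\section{The classification}\label{sec:classification}

Obstructions pass to larger supports and to larger groups.

\begin{prop}\label{prop:inherit}
Let $\OO$ be an orbit of $W$ with support $J$. Each of the following conditions implies that $\OO$ is obstructed.
\begin{enumerate}
\item Some orbit of $W$ whose support is contained in $J$ is obstructed.
\item There are a point $v\in\OO$ and a subspace $L$ spanned by roots such that the orthogonal projection of $v$ to~$L$ has an obstructed orbit under the reflection group $W(L)$ with root system $\Phi\cap L$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\OO$ is not obstructed. By Proposition~\ref{prop:orbits}, a greedy map into an orbit whose support is contained in~$J$ can be lifted to~$\OO$, extended to all chambers, and projected back. So (1) fails.

Now let $\ppp$ be a U-polyhedron for $W(L)$ over the orbit in~(2). After a translation its vertices lie in $W(L)v$, and it becomes a U-polyhedron over $\OO$ contained in $v+L$. Let $M$ be an extension. The edges of $\conv M$ are parallel to roots in~$L$, so adjacent vertices differ by reflections in $W(L)$. Since the graph of $\conv M$ is connected, $M\subseteq W(L)v$. Thus $M$ is also an extension for $W(L)$, and (2) fails.
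\end{proof}

\begin{thm}\label{thm:main}
Let $W$ be an irreducible finite reflection group of rank at least five, or the group~$B_4$. Let $\OO$ be a nonzero orbit with support~$J$. Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Every U-polyhedron over $\OO$ has an extension.
\item Every U-polyhedron over $\OO$ has an extension containing all of its other extensions.
\item Every U-polyhedron over $\OO$ has a generous extension.
\item $W=A_n$; or $W=B_n$ and $J\subseteq\{1,n\}$; or $W=D_n$ and $J=\{1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:generous} gives (d)$\implies$(c), Proposition~\ref{prop:generous} gives (c)$\implies$(b), and (b)$\implies$(a) is trivial. For (a)$\implies$(d), Proposition~\ref{prop:inherit}(1) reduces us to showing that every fundamental orbit $\OO_k$ excluded by~(d) is obstructed. We apply Proposition~\ref{prop:inherit}(2).
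\medskip

\noindent\textbf{Type $B_n$, $n\geq4$.} Project to the first four coordinates. For $k=2$, use Proposition~\ref{prop:rank2}. For $3\leq k\leq n-1$, some point of $\OO_k$ projects to $(1,1,1,0)$, and we use Proposition~\ref{prop:B43}.
\medskip

\noindent\textbf{Type $D_n$, $n\geq5$.} For $3\leq k\leq n-2$, project to the first four coordinates and use Example~\ref{ex:D4}. For $k=2$ and for $k\in\{n-1,n\}$, project to the first five coordinates and use Proposition~\ref{prop:rank2} and Example~\ref{ex:D5}, respectively.
\medskip

\noindent\textbf{Type $E_n$.} Label the diagram as the path $1,3,4,\dots,n$ with node $2$ attached to node~$4$. Let $L$ be spanned by the simple roots $\alpha_j$ of a subdiagram. If $k$ belongs to the subdiagram, then $\omega_k$ projects to a positive multiple of its $k$th fundamental weight. If $k$ lies outside the subdiagram and has exactly one neighbor $j$ in it, then $s_{\alpha_k}\omega_k$ projects to a positive multiple of its $j$th fundamental weight.

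The subdiagrams $\{1,\dots,5\}$ and $\{2,\dots,6\}$ have type~$D_5$. Their branch node is~$4$, and their half-cube nodes are $2,5$ and $2,3$ respectively. So $\OO_k$ is obstructed for $k=2,3,4,5$ by the previous case. It is obstructed for $k=6$ and $k=1$ by way of the neighbors $5$ and~$3$. Finally, $k=7$ reduces to node $6$ of~$E_6$, and $k=8$ reduces to node $7$ of~$E_7$.
\end{proof}

The Coxeter matroids in a half-cube of $D_n$ are the even $\Delta$-matroids on $n$ elements of the corresponding parity.

\begin{cor}
Every U-polyhedron over a half-cube of $D_n$ extends to an even $\Delta$-matroid if and only if $n\leq4$.
\end{cor}

\begin{proof}
For $n\leq3$ the half-cube is an orbit of type~$A$, and for $n=4$ triality carries it to~$\OO_1$. So Theorem~\ref{thm:generous} applies. For $n\geq5$, apply Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:groups}
Let $W$ be irreducible of rank $n$, and consider U-polyhedra over all of its orbits.
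\begin{enumerate}
\item If $n\geq4$, then they all have extensions if and only if $W=A_n$.
\item If $n\geq3$, then they all have generous extensions if and only if $W=A_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorems~\ref{thm:generous} and~\ref{thm:main} and Examples~\ref{ex:D4}--\ref{ex:H4} prove~(1), and reduce~(2) to the groups $B_3$ and~$H_3$.

For $B_3$, let $\ppp=\conv\{\pm(2,1,0),\pm(1,2,0)\}+\Rr_{\geq0}\ee_3$. Then $\ee_3\in M_1$ and $M_2=\{\pm(\ee_1+\ee_2)\}$. No point $v$ of the orbit has both $\pi_1(v)=\ee_3$ and $\pi_2(v)\in M_2$, so there is no generous extension.

For $H_3$, the roots form an orbit $\OO$ with $|J|=1$. Let $\alpha,\beta$ be orthogonal roots. The only roots in their span are $\pm\alpha$ and~$\pm\beta$. So the U-polyhedron $[-\beta,\beta]+\Rr_{\geq0}\alpha$ meets $\OO$ in $\{\alpha,\beta,-\beta\}$, which is not a Coxeter matroid.
\end{proof}

\begin{remark}
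In rank two, $\ppp\cap\OO$ is always a Coxeter matroid, and hence the largest extension of~$\ppp$. To see this, let $u,v$ be consecutive points of $\ppp\cap\OO$ on the circle through~$\OO$. If they are consecutive in~$\OO$, then they differ by a reflection. Otherwise the open arc between them misses $\ppp$, because the edges of $\ppp$ meet the circle only in points of~$\OO$. The part of $\ppp$ beyond the line $uv$ is then confined to the disk and contains no vertex, so it is empty. Thus $[u,v]$ lies in an edge of~$\ppp$.
\end{remark}

\section{Further questions}\label{sec:further}

\begin{enumerate}
\item Does every U-polyhedron for $B_3$ or $H_3$ have a largest extension? These are the only irreducible groups for which the results above do not settle the question. The two polyhedra in the proof of Corollary~\ref{cor:groups} do have extensions, namely their own vertex sets.

\item Which orbits of $D_4$, $F_4$ and $H_4$ are obstructed? Each of these groups has obstructed orbits, but we have not decided, for example, the orbits formed by their roots.

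\item Over an obstructed orbit, which U-polyhedra have an extension? The half-cube is a natural first case. In Example~\ref{ex:D5} the recession cone contains a coordinate vector. Must this be so, up to sign, for every unbounded even $\Delta$-matroid without an extension?
\end{enumerate}

\end{document}
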